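\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb E}\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\hE}{\widehat{\mathbb E}}\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}\newcommand{\EP}{\mathrm{EP}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}

\title{Random walks in dynamic random environments:\\ A sharp transference principle}
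\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random walk on $\bZ^d$ with square integrable jumps in a Markovian environment, two copies of which can be coupled so that their expected distance at a site is at most $\psi(t)$. Redig and V\"ollering proved that if $\int t^d\psi(t)\,dt<\infty$, then the environment process inherits the decay of $\psi$ with a loss of order $t^d$. We remove this loss and determine the range of exponents in which transference holds. If $\psi(t)=O(t^{-\gamma})$ with $\gamma>d+1$, the environment process converges at rate $t^{-\gamma+\varepsilon}$ for every $\varepsilon>0$. For elliptic walks this remains true at $\gamma=d+1$. The $\varepsilon$ cannot be omitted. In every dimension there is an elliptic nearest-neighbor example with $\psi(t)\le t^{-d-1+o(1)}$ in which unique ergodicity and the law of large numbers both fail. No mixing in space is assumed.
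\end{abstract}

\section{Introduction}

The long-time behavior of a random walk in a dynamic random environment is governed by the environment process, which records the environment from the position of the walker. The hypotheses that can be checked, however, concern the environment at a fixed site. The two points of view can differ a great deal, because the environment may steer the walker toward the rare sites that still remember the initial configuration.

Redig and V\"ollering \cite{RV} gave a general way to pass from one to the other. Let $\psi(t)$ be the largest expected distance at a site between two coupled copies of the environment. Their main theorem says that if $\int t^d\psi(t)\,dt<\infty$, then the influence of the initial condition on the environment process is integrable in time. Its quantitative form turns a decay $t^{-\gamma}$, $\gamma>d+1$, into $t^{-(\gamma-d-\varepsilon)}$. The factor $t^d$ counts the sites within reach of the walker, and it enters both the hypothesis and the conclusion.

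The closest later work is by Bethuelsen and V\"ollering \cite{BV16}, in discrete time. They remove $t^d$ from the hypothesis for environments that are i.i.d.\ in space. For elliptic walks they obtain unique ergodicity with $t^{d-1}$ in place of $t^d$, assuming finite speed of propagation. In \cite{BV23} they prove limit theorems under a weakening of the cone mixing condition of \cite{AHR}, and transfer the mixing coefficient with $t$ replaced by a multiple of $\log t$. In dimension one, laws of large numbers under polynomial decoupling of space-time boxes are proved in \cite{BHT,Al}. These results do not determine the polynomial rate of the environment process.

In this paper we show that the two occurrences of $t^d$ are of a different nature. The one in the conclusion can be removed: a decay $t^{-\gamma}$ is transferred as $t^{-\gamma+\varepsilon}$. The one in the hypothesis cannot be replaced by any smaller power, although the integral may be allowed to diverge logarithmically. For elliptic walks this gives a dichotomy. For $\gamma\ge d+1$ the full exponent is transferred, and for $\gamma<d+1$ even the law of large numbers can fail.

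The positive result starts from the coupling and restart scheme of \cite{RV}. The new ingredient is a bound on all moments of the quenched transition probabilities, which we derive from a quenched central limit theorem with random centering. Unlike the quenched theorems of \cite{RS,DKL}, which have deterministic centering, it needs no mixing in space. Earlier counterexamples in mixing or ergodic environments, under other notions of mixing, are given in \cite{BZZ,BHT}.

Our jump rates satisfy the second moment conditions of the central limit theorem in \cite{RV}, whereas the main theorem there is stated with a first moment. We do not treat jumps of infinite variance. For nonelliptic walks we cover $\psi(t)=o(t^{-d-1})$ but not $\psi(t)=O(t^{-d-1})$.

Section~\ref{s:model} fixes the model, and Section~\ref{s:results} states the results. Section~\ref{s:examples} constructs the examples that show their sharpness. The positive results are proved in Section~\ref{s:proofs}.

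\section{The model}\label{s:model}

The setting is that of \cite{RV}. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Environment}
Let $(E,\rho)$ be a compact metric space with $\rho\le1$, let $\Omega=E^{\bZ^d}$, and put $\theta_x\eta(y)=\eta(y-x)$. The environment $\omega=(\eta_t)_{t\ge0}$ is a c\`adl\`ag Feller process on $\Omega$ whose semigroup commutes with the shifts $\theta_x$.

\subsection{Lipschitz functions}
For continuous $f:\Omega\to\bR$, let $\delta_f(x)$ be its Lipschitz constant in the variable $\eta(x)$. Put $\tn f=\sum_x\delta_f(x)$ and $\|f\|_\osc=\sup f-\inf f$. Changing one site at a time gives
\begin{equation}\label{e:tel}
|f(\eta)-f(\xi)|\le\sum_x\delta_f(x)\rho(\eta(x),\xi(x))\le\tn f .
\end{equation}

\subsection{The random walker and assumptions on the rates}
The walker $X_t$ starts at $0$ and jumps from $x$ to $x+z$, $z\ne0$, at rate $\alpha(\theta_{-x}\eta_t,z)$, where $\alpha(\cdot,z)$ is continuous. Put $\lambda_z=\sup_\eta\alpha(\eta,z)$ and $\tn\alpha=\sum_z\tn{\alpha(\cdot,z)}$. We always assume
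\begin{equation}\label{e:rates}
\sum_z|z|^2\lambda_z<\infty,\qquad\sum_z|z|\,\tn{\alpha(\cdot,z)}<\infty .
\end{equation}
The rates are \emph{elliptic} if $\alpha(\eta,z)\ge\kappa\lambda_z$ for some $\kappa>0$ and all $\eta,z$.

We build the walker from a Poisson process of \emph{rings} $(t,z,a)$, independent of $\omega$, with unit intensity on $\{t\ge0,\ 0\le a\le\lambda_z\}$. At such a ring a walker at $x$ jumps by $z$ if $a<\alpha(\theta_{-x}\eta_t,z)$. The joint law with $\eta_0=\eta$ is $\bP_\eta$. The transition probabilities of the walker given $\omega$ are $P^\omega_{s,t}(x,y)$.

\subsection{Environment process}
The environment process is $\zeta_t=\theta_{-X_t}\eta_t$, with semigroup $S^\EP_t$. Its generator is a bounded perturbation of that of the environment. It is therefore Feller and has at least one stationary measure.

\subsection{Coupling of the environment}
We fix a translation invariant coupling $\hP^E_{\eta,\xi}$ of two copies $\eta^1,\eta^2$ of the environment, started from $\eta$ and $\xi$. It is required to have the strong marginal Markov property: given the joint past at a stopping time, each copy on its own continues as the environment started from its current state. Define
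\[
\psi(t)=\sup_{\eta,\xi}\hE^E_{\eta,\xi}\,\rho\bigl(\eta^1_t(0),\eta^2_t(0)\bigr).
\]

\section{Ergodicity of the environment process}\label{s:results}

\subsection{Assumption on the environment}

\begin{assumption}\label{A}
One of the following holds as $T\to\infty$:
\begin{enumerate}
\item[(i)] $\int_0^Tt^d\psi(t)\,dt=o(\log T)$;
\item[(ii)] $\int_0^Tt^d\psi(t)\,dt=O(\log T)$, and the rates are elliptic.
\end{enumerate}
\end{assumption}

Assumption 1a of \cite{RV} requires these integrals to be bounded, so it implies (i). In both cases, summing over dyadic intervals gives
\begin{equation}\label{e:beta}
\int_0^\infty(1+t)^\beta\psi(t)\,dt<\infty\qquad\text{for all }\beta<d.
\end{equation}

\subsection{Statement of the main theorem}

Call $\phi:[0,\infty)\to[1,\infty)$ a \emph{subexponential weight} if it is nondecreasing, $\phi(s+t)\le\phi(s)\phi(t)$, and $\log\phi(t)=o(t)$.

\begin{theorem}\label{t:main}
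Suppose that Assumption~\ref{A} holds, and let $\phi$ be a subexponential weight with $\int_0^\infty\phi(t)\psi(t)\,dt<\infty$. For every $\varepsilon\in(0,1)$ there is a constant $C$ such that, for all continuous $f$,
\[
\int_0^\infty\phi(t)^{1-\varepsilon}\,\|S^\EP_tf\|_\osc\,dt\le C\tn f .
\]
\end{theorem}

The case $\phi=1$ gives the conclusion of \cite[Theorem 3.1(a)]{RV} under weaker mixing, and with the supremum over initial conditions inside the integral. By \eqref{e:beta}, any weight $(1+t)^\beta$ with $\beta<d$ can be inserted at no cost. For general weights, \cite[Theorem 3.4(a)]{RV} requires $\int\phi(t)\,t^d\psi(t)\,dt<\infty$.

\subsection{Speed of convergence to equilibrium}

\begin{corollary}\label{c:rate}
Under Assumption~\ref{A} the environment process has a unique stationary measure $\mu^\EP$, and for every $\varepsilon>0$ the bound
\begin{equation}\label{e:rate}
\|S^\EP_tf-\mu^\EP(f)\|_\infty\le C_\varepsilon\,t^{-\gamma+\varepsilon}\,\tn f,\qquad t\ge1,
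\end{equation}
holds with $\gamma=d+1$. If $\psi(t)=O(t^{-\gamma})$ with $\gamma>d+1$, then \eqref{e:rate} holds with this $\gamma$. If $\psi(t)=O(e^{-bt^a})$ with $0<a<1$ and $b>0$, it holds with $e^{-(b-\varepsilon)t^a}$ in place of $t^{-\gamma+\varepsilon}$.
\end{corollary}

\begin{proof}
Since $\|S_t^\EP f\|_\osc$ is nonincreasing, Theorem~\ref{t:main} bounds it by $C\tn f/\int_0^t\phi^{1-\varepsilon}$. Take $\phi(t)=(1+t)^\beta$ with $\beta<\gamma-1$, or $\phi(t)=e^{b't^a}$ with $b'<b$. Uniqueness follows because the functions with $\tn f<\infty$ are dense in $C(\Omega)$.
\end{proof}

Neither the range of $\gamma$ nor the exponent in \eqref{e:rate} can be improved.

\begin{theorem}\label{t:sharp}
Let $d\ge1$. For each of the following statements there are an environment, a translation invariant Markov coupling, and elliptic nearest-neighbor rates, Lipschitz in $\eta(0)$ and depending on no other site, for which the statement holds.
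\begin{enumerate}
\item[(a)] We have $\psi(t)\le t^{-d-1+o(1)}$, but in the stationary environment, almost surely,
\[
\liminf_{t\to\infty}\frac{\langle X_t,e_1\rangle}t\le-\frac1{16},\qquad
\limsup_{t\to\infty}\frac{\langle X_t,e_1\rangle}t\ge\frac1{16}.
\]
The environment process has stationary measures with different speeds.
\item[(b)] For a prescribed $\gamma\ge d+1$ we have $\psi(t)=O(t^{-\gamma})$, but $\limsup_{t\to\infty}t^\gamma\|S_t^\EP f\|_\osc=\infty$ for some $f$ with $\tn f\le1$.
\end{enumerate}
\end{theorem}

\subsection{Consequences for the walker}

The following three results are obtained on the way to Theorem~\ref{t:main}. All of them hold under Assumption~\ref{A}.

\begin{proposition}\label{p:lln}
For every $\eta$, $\bP_\eta$-almost surely, $X_t/t\to v:=\sum_zz\,\mu^\EP(\alpha(\cdot,z))$.
\end{proposition}

As $\psi$ is integrable, the environment has a unique stationary measure $\mu$, which is therefore translation invariant. Let $\Omega_0$ be its support, and let $V$ be the linear span of $\{z:\mu(\alpha(\cdot,z))>0\}$. By the Feller property, the environment and the environment process never leave $\Omega_0$ when started there. The walker then stays in $V$.

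\begin{theorem}\label{t:clt}
Under $\bP_{\mu^\EP}$, the conditional law of $(X_N-\bE[X_N\mid\omega])/\sqrt N$ given $\omega$ converges in probability, as $N\to\infty$ through the integers, to a centered Gaussian law. Its covariance $\Sigma$ is deterministic and positive definite on $V$.
\end{theorem}

\begin{theorem}\label{t:heat}
For all $k\ge1$ and $\varepsilon>0$ there is a constant $C$ such that
\[
\sum_{x\in\bZ^d}\ \sup_{\eta\in\Omega_0}\bigl\|P^\omega_{0,t}(0,x)\bigr\|_{L^k(\bP_\eta)}\le C(1+t)^\varepsilon,\qquad t\ge0 .
\]
\end{theorem}

This sum takes the place of the volume $t^d$ in the argument of \cite{RV}.

\section{Examples: Ratchets and layered funnels}\label{s:examples}

In this section superscripts denote coordinates, and distances are measured in the maximum norm.

\subsection{Nested ratchets}

A flashing ratchet alternates between two interlaced periodic arrays of funnels. At each switch the walker finds itself on a ridge, so a push in a very small space-time window decides where it goes next. The ratchet thus simulates a controlled walk on a coarser lattice. We let a second ratchet supply the controls, a third supply those of the second, and so on. The ratchet of size $R$ then steers the walker over distances of order $R$ while occupying only a fraction $R^{-d-1+o(1)}$ of space-time. The filling of holes is that of Toeplitz sequences \cite{JK}, and the correction of errors from level to level is in the spirit of \cite{Ga}.

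\emph{The arrows.} Choose $k_0$ large, and then a large multiple $m_0$ of $4$. Put $N_0=2m_0$, and for $k\ge1$ put $m_k=2(k+k_0)^2$ and $N_k=m_k+204$. Let $R_k=m_0\cdots m_k$ and $T_k=N_0\cdots N_k$, so that $2R_k\le T_k\le3R_k$. Define
\[
\Lambda=\{(y,n)\in\bZ^d\times\bZ:\ y^i\equiv n \bmod 2\text{ for all }i\},\qquad
\Gamma_k=\{(R_ky,T_kn):(y,n)\in\Lambda\}.
\]
The groups $\Gamma_k$ decrease. Expand a point $p=(y_{-1},n_{-1})\in\bZ^{d+1}$ recursively by
\[
y_{k-1}=m_ky_k+z_k,\qquad n_{k-1}=N_kn_k+j_k,
\]
where $(y_k,n_k)\in\Lambda$, $z_k\in[-m_k,m_k)^d$ and $0\le j_k<N_k$. We call $(z_k,j_k)$ the $k$th \emph{digit} of $p$. For $k\ge1$ it lies in $\Lambda$ and takes $m_k^dN_k$ values. The digits $0,\dots,k$ correspond bijectively to the class $[p]_k\in\bZ^{d+1}/\Gamma_k$. In particular they are independent and uniform when this class is uniform.

The \emph{holes} are
\[
H_0=[-m_0,m_0)^d\times[0,m_0/4),\qquad H_k=[-5000,5000]^d\times[1,200]\quad(k\ge1).
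\]
For $k\ge-1$ put $u_k(y_k,n_k)=\sgn z_l\in\{\pm1\}^d$, where $l$ is the first index larger than $k$ with $(z_l,j_l)\notin H_l$, and $\sgn0=1$. Such an index exists because eventually $j_l\in\{0,N_l-1\}$. Thus
\begin{equation}\label{e:toep}
u_{k-1}(y_{k-1},n_{k-1})=
\begin{cases}u_k(y_k,n_k),&(z_k,j_k)\in H_k,\\ \sgn z_k,&\text{otherwise.}\end{cases}
\end{equation}
The arrow field is $u=u_{-1}$.

\emph{The environment.} Identify $p$ with the pair $\bigl((u(p+s))_{s\in\bZ^{d+1}},([p]_k)_{k\ge0}\bigr)$, and let $E$ be the closure of $\bZ^{d+1}$ in this compact product of finite sets. The arrow, the classes, the digits and the translations $e\mapsto e+s$ extend continuously to $E$. With weights $c_s>0$ of total mass $1/2$, put
\[
\rho(e,e')=\sum_sc_s\ind\{u(e+s)\ne u(e'+s)\}+\sum_{k\ge0}R_k^{-d-1}\ind\{[e]_k\ne[e']_k\}.
\]
There are two kinds of transitions, each acting on all sites at once.
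\begin{itemize}
\item A \emph{tick} occurs at rate $1$ and adds $(0,1)$ to every $\eta(x)$.
\item For $k\ge1$, a \emph{reset of level $k$} occurs at rate $\beta_k=T_k^{-1}m_{k+1}^{-6}$. A uniform $b\in\bZ^{d+1}/\Gamma_k$ is drawn, and $\eta(x)$ becomes $\eta(x)+s$. Here $s$ is the unique point of $[-R_k,R_k)^d\times[-i,T_k-i)$ with $[\eta(x)+s]_k=b+(x,0)$, and $i\in[0,T_k)$ is the time coordinate of $[\eta(x)]_k$ modulo $T_k$.
\end{itemize}
These maps are continuous and their total rate is finite, so the process is Feller. It is translation invariant because $b$ is uniform. The walker has rates $\alpha(\eta,\pm e_i)=1\pm\frac12u^i(\eta(0))$, so its drift is the arrow at its position. We couple two environments by using the same clocks and the same variables $b$.

\begin{lemma}\label{l:psi}
We have $\psi(t)\le t^{-d-1+o(1)}$.
\end{lemma}

\begin{proof}
After a reset of level $k$, the classes $[\eta^1_t(0)]_k$ and $[\eta^2_t(0)]_k$ agree forever. Given the clocks, the common class remains uniform. This is clear for ticks and for resets of level at least $k$. A reset of level $l<k$ makes an independent spatial shift and resamples the time coordinate within its block of length $T_l$, and both operations preserve the uniform law.

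Two points with the same class modulo $\Gamma_k$ have the same arrow unless all of the digits $0,\dots,k$ lie in holes. Therefore, for $k\ge1$,
\[
\psi(t)\le e^{-\beta_kt}+\prod_{l=1}^k\frac{|H_l|}{m_l^dN_l}+2R_{k+1}^{-d-1}\le e^{-\beta_kt}+C^kR_k^{-d-1}.
\]
For large $t$, take the largest $k$ with $\beta_kt\ge(d+1)\log t$. Then $k!\le t$, so $k=o(\log t)$. By maximality $t\le Ck^{14}R_k\log t$, and the claim follows.
\end{proof}

The configurations of the form $\eta(x)=e+(x,0)$ make up a closed invariant set. The unique stationary measure $\mu$ is therefore carried by this set. By the proof above, the digits of $e$ are independent and uniform under $\mu$.

Suppose first that $e\in\bZ^{d+1}$. Then $\eta_t(X_t)=(Y_t,n_t)$ is a Markov chain on $\bZ^{d+1}$, which moves by jumps of the walker, ticks and resets. A \emph{$k$-step} is a piece of its trajectory that runs until $\lfloor n_t/T_k\rfloor$ first changes. It is \emph{tame} if
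\begin{itemize}
\item it lasts at most $2T_k$ and contains no reset of level $k$ or higher;
\item each coordinate of the walker jumps at most $5T_k$ times;
\item the sum $Q$ of $T_l$ over its resets, where $l$ is the level of the reset, is at most $R_k/4$.
\end{itemize}
A tame step ends with $n_t\in T_k\bZ$. During it $Y$ moves by at most $16R_k$, and resets contribute at most $R_k/4$ to this.

From any starting point,
\begin{equation}\label{e:tame}
\bP(\text{the $k$-step is not tame})\le5m_{k+1}^{-6}.
\end{equation}
Indeed, consider the time interval $[0,2T_k]$. A reset of level at least $k$ occurs in it with probability at most $4m_{k+1}^{-6}$. Fewer than $3T_k/2$ ticks, or more than $5T_k$ jumps in some coordinate, occur with probability at most $Ce^{-cT_k}$. Resets of lower level exist only for $k\ge2$, and their sum $Q$ over this interval satisfies
\[
\bE e^{Q/T_{k-1}}\le\exp\Bigl(4N_k\sum_{l\ge1}m_{l+1}^{-6}\Bigr)\le e^{N_k/24}.
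\]
Hence $\bP(Q>R_k/4)\le e^{-N_k/24}$. Outside these events $n_t$ advances by at least $T_k$ and the step is tame. This proves \eqref{e:tame} for large $k_0$ and $m_0$.

Put $\varrho_0=R_0/10$ and $\varrho_k=62R_{k-1}\le R_k/10$ for $k\ge1$. A $k$-step starting at time coordinate $T_kn$ is \emph{successful} if it is tame and
\begin{enumerate}
\item[(S1)] $Y$ ends within $\varrho_k$ of $R_k\tilde y$ for some $(\tilde y,n+1)\in\Lambda$;
\item[(S2)] if $Y$ starts within $\varrho_k$ of $R_ky$, where $(y,n)\in\Lambda$, then $\tilde y=y+u_k(y,n)$.
\end{enumerate}

\begin{lemma}\label{l:step}
From every point of $\bZ^d\times T_k\bZ$, the $k$-step is successful with probability at least $1-m_{k+1}^{-4}$.
\end{lemma}

\begin{proof}
Let $k=0$. By \eqref{e:tame} it suffices to show that, without resets, (S1) and (S2) hold with probability tending to one as $m_0\to\infty$. The statements in this paragraph hold with such probability, uniformly in the starting point. The first $m_0/4$ ticks take time $(\frac14+o(1))m_0$, and the others take time $(\frac74+o(1))m_0$. In the second period each coordinate of $Y$ is a birth and death chain with unit drift toward the nearest point of $m_0(n+1+2\bZ)$. That point is at most $m_0$ away, which gives (S1). In the situation of (S2), $Y$ has the constant drift $u_0(y,n)$ during the first period. This leaves each $u_0^i(y,n)(Y^i-m_0y^i)$ in $[m_0/10,m_0/2]$. Afterwards no coordinate moves a distance $m_0/10$ against its drift, which gives (S2).

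Let $k\ge1$. Suppose that the first $N_k$ consecutive $(k-1)$-steps are tame, so that they make up the $k$-step, and that at most one of them is unsuccessful. We claim that (S1) and (S2) hold. Let $x_j$ be the integer point nearest to $Y/R_{k-1}$ after $j$ of these steps. Always $|x_{j+1}-x_j|\le20$, and
\[
x_{j+1}=x_j+u_{k-1}(x_j,N_kn+j)
\]
except for at most three indices: $j=0$, the unsuccessful step, and its successor.

Let $D_j\le m_k$ be the distance from $x_j^i$ to $m_k(n+1+2\bZ)$. For nonexceptional $j\ge201$, \eqref{e:toep} gives $D_{j+1}=|D_j-1|$. There are at least $m_k$ such indices, so $D_{N_k}\le1+3\cdot20$. This proves (S1).

In the situation of (S2) we have $|x_j-m_ky|\le62+20j\le5000$ for $j\le201$. By \eqref{e:toep}, the nonexceptional moves with $1\le j\le200$ equal $u_k(y,n)$. Hence
\[
u^i_k(y,n)\,(x^i_{201}-m_ky^i)\ge198-62-60=76 .
\]
The distance from $x_j^i$ to $m_k(y^i+u_k^i(y,n))$ is thus at most $m_k-76$ for $j=201$. By induction on $j$ it stays at most $m_k-16$, so this point remains the nearest one in $m_k(n+1+2\bZ)$. This proves (S2).

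By the strong Markov property, \eqref{e:tame} and induction on $k$, the probability of failure is at most
\[
5m_{k+1}^{-6}+5N_km_k^{-6}+(N_km_k^{-4})^2\le m_{k+1}^{-4},
\]
provided that $k_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}, part (a)]
Fix $e\in E$. Call $k$ \emph{clean} if the digits of $e$ satisfy
\[
10^4\le|z^1_{k+1}|\le m_{k+1}-10^4,\qquad j_{k+1}<N_{k+1}-100,
\]
and put $\sigma_k=\sgn z^1_{k+1}$. Under $\mu$, almost surely, each sign occurs for infinitely many clean $k$.

Let $k$ be clean. Choose an integer point $p$ with $[p]_{k+1}=[e]_{k+1}$ and $u(p+s)=u(e+s)$ for $|s|\le T_{k+1}$. The processes started from $e$ and from $p$ can be given the same increments until they leave this box or meet a reset of level above $k$. Neither happens during $101$ tame $k$-steps, so we may replace $e$ by $p$.

With probability at least $1-101m_{k+1}^{-4}$, the first $k$-step is tame and the next $100$ are successful. The last $99$ of them then follow the arrows $u_k(y,n)$, at points with $|y-y_k|\le2000$ and $n_k\le n\le n_k+100$. Since $k$ is clean, \eqref{e:toep} gives $u_k^1(y,n)=\sigma_k$ at all these points. The steps end at a time $t_k\le202T_k\le606R_k$, and
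\[
\sigma_kX^1_{t_k}\ge\Bigl(99-\frac15-2\cdot16-\frac{101}4\Bigr)R_k\ge40R_k .
\]
The Borel--Cantelli lemma gives the two inequalities of the theorem.

Finally, by the law of large numbers for martingales, almost surely $X_t-\int_0^tu(\zeta_s(0))\,ds=o(t)$, and every limit point of $t^{-1}\int_0^t\delta_{\zeta_s}\,ds$ is stationary. So there are stationary measures whose speeds have first coordinates of both signs.
\end{proof}

\begin{remark}
In this example two copies that initially differ only at the origin never differ elsewhere. The single-site influence in Assumption 1b of \cite{RV} is therefore also at most $t^{-d-1+o(1)}$, and the power $t^d$ in that assumption cannot be lowered either. We do not otherwise address part (b) of \cite[Theorem 3.1]{RV}.
\end{remark}

\subsection{Layered funnels}

The second example is a variant of the layered environments of \cite{RV}. Its slow layers are visible only at places that attract the walker.

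\begin{proof}[Proof of Theorem~\ref{t:sharp}, part (b)]
Let $R$ range over $\{4,4^2,\dots\}$, and fix probabilities $q_R>0$. In a background environment each site carries an arrow in $\{\pm1\}$, a mark in $\{0,4^{-1},4^{-2},\dots\}$, and an age in $[0,\infty]$ that grows at unit speed. Let $\rho_0\le1$ be a metric on this compact space.

At rate $1$ the whole background is refreshed, as follows. Choose $R$ with probability $q_R$, and choose a uniform translate of the set $\{x:x^1\in2R\bZ\}$, called the bottom. Point all arrows toward the nearest part of the bottom, with ties resolved as $+1$. Give mark $1/R$ to the bottom and mark $0$ to the other sites, and set all ages to $0$.

The walker jumps by $\pm e_1$ at rate $3/2$ along the arrow and $1/2$ against it, and to each other neighbor at rate $1$. Between refreshments its distance to the bottom is a finite birth and death chain, with stationary mass at least $1/3$ at $0$. So there is $A_R$ such that, at every age beyond $A_R$, the walker is at the bottom with probability at least $1/4$. Enlarge $A_R$ so that $e^{A_R}\ge(A_R+1)^\gamma$. Let $g_R$ be continuous, $[0,1]$-valued, nonzero and supported in $[A_R,A_R+1]$. Put
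\[
h_R=\ind\{\text{mark}=1/R\}\,g_R(\text{age}),\qquad\pi_R=\frac{q_R}{2R}\int_0^\infty g_R(a)e^{-a}\,da\le e^{-A_R}.
\]
At a fixed site, the expectation of $h_R$ on the event that a refreshment has occurred is at most $\pi_R$. At the position of the walker it is at least $R\pi_R/2$ when $t\ge A_R+1$.

Now add to every site a spin $s_R\in\{0,1\}$ for each $R$. Independently of the background, all spins $s_R$ are set to $0$ at rate $1/\ell_R$, where $\ell_R^\gamma=2^RR^{-1/2}/\pi_R$. Note that $\ell_R\ge A_R+1$. The metric
\[
\rho=\tfrac12\rho_0+\sum_R2^{-R}\bigl(|s_Rh_R-s_R'h_R'|+\pi_R|s_R-s_R'|\bigr)
\]
induces the product topology, and the process is Feller. The coupling by common randomness gives
\[
\psi(t)\le e^{-t}+2\sum_RR^{-1/2}\ell_R^{-\gamma}e^{-t/\ell_R}\le Ct^{-\gamma}.
\]
Let $f=\sum_R2^{-R}s_Rh_R$, evaluated at the origin, so that $\tn f\le1$. Comparing initial spins all equal to $1$ with initial spins all equal to $0$, we get
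\[
\|S^\EP_{\ell_R}f\|_\osc\ge2^{-R}e^{-1}\frac{R\pi_R}2=\frac{\sqrt R}{2e}\,\ell_R^{-\gamma}.\qedhere
\]
\end{proof}

\section{Proofs}\label{s:proofs}

Assumption~\ref{A} is in force from now on, and we write $S_t$ for $S_t^\EP$.

The proof has four stages. We first show that two coupled walkers stay together forever with uniformly positive probability, even though $t^d\psi(t)$ need not be integrable. This yields a martingale decomposition of the walk, and from it the quenched central limit theorem. Applying that theorem on every scale proves Theorem~\ref{t:heat}. H\"older's inequality and a renewal estimate then give Theorem~\ref{t:main}.

\subsection{Coupling of the walkers}

As in \cite[Proposition 5.1]{RV}, let $X^1,X^2$ move in $\eta^1,\eta^2$ using the same rings, and call the joint law $\hP_{\eta,\xi}$. The rings are independent of the environments. Hence, given the joint past at a stopping time, each pair $(\eta^i,X^i)$ continues as the original Markov process. We refer to this as the \emph{restart property}. Put $\tau=\inf\{t:X_t^1\ne X_t^2\}$ and
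\[
D_t^f(x)=|f(\theta_{-x}\eta^1_t)-f(\theta_{-x}\eta^2_t)|,\qquad r_t(x)=\sum_zD_t^{\alpha(\cdot,z)}(x).
\]
By \eqref{e:tel} and translation invariance,
\begin{equation}\label{e:D}
D^f_t(x)\le\tn f,\qquad\hE_{\eta,\xi}D_t^f(x)\le\tn f\,\psi(t),
\end{equation}
and the same bounds hold for $r_t(x)$ with $\tn\alpha$. Given the environments, the common position of the walkers jumps with the smaller of the two rates, and it is killed, at time $\tau$, with rate $r_t(x)$.

Let $W_t$ be the sum and $J_t$ the maximum of $|z|$ over the rings up to time $t$. By \eqref{e:rates}, $\bE W_t^2\le Ct^2$ and $\bE J_t\le C\sqrt t$ for $t\ge1$. Fix an ergodic stationary measure $\nu$ of the environment process. Put
\[
v=\bE_\nu X_1,\qquad b(\ell)=\sup_\eta|\bE_\eta X_\ell-v\ell|.
\]

\begin{lemma}\label{l:block}
For $1\le\ell\le T$ and $a>0$,
\[
\sup_\eta\bP_\eta\Bigl(\sup_{t\le T}|X_t-vt|>Tb(\ell)/\ell+a\Bigr)\le CT\ell/a^2 .
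\]
\end{lemma}

\begin{proof}
At the times $j\ell\le T$, the process $X_t-vt$ is a martingale plus a predictable term of size at most $jb(\ell)$. The martingale increments have second moment at most $C\ell^2$, and so does the oscillation of $X_t-vt$ within each block. Use Doob's inequality for the martingale and a union bound for the oscillations.
\end{proof}

\begin{lemma}\label{l:slow}
For every $\varepsilon>0$ there is $c>0$ such that $\inf_{\eta,\xi}\hP_{\eta,\xi}(\tau>T)\ge cT^{-\varepsilon}$ for $T\ge1$.
\end{lemma}

\begin{proof}
In case (i), choose $K$ such that $W_t\le K(1+t)$ for all $t$ with probability at least $1/2$. This event is independent of the environments. Let $Z$ be the walk with the smaller of the two rates, built from the rings. Then $|Z_t|\le W_t$, and Jensen's inequality gives
\[
\hP_{\eta,\xi}(\tau>T)=\hE_{\eta,\xi}\,e^{-\int_0^Tr_t(Z_t)dt}\ge\frac12\exp\Bigl(-C\int_0^T(1+t)^d\psi(t)\,dt\Bigr).
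\]
This is the claim. Case (ii) takes three steps.

\emph{Step 1: narrow cones.} For $\delta\in(0,1)$ and $K\ge1$, let $\cT_t=\{x:|x-vt|\le K+\delta t\}$ and $A=\{X_t^2\in\cT_t\text{ for all }t\}$. We claim that if $\hP_{\eta,\xi}(A)\ge1/2$, then
\begin{equation}\label{e:cone}
\hP_{\eta,\xi}(A,\ \tau>T)\ge c(K)\,T^{-C_1\delta^d},\qquad T\ge1,
\end{equation}
with $C_1$ independent of $K$ and $\delta$.

Write $\alpha^i=\alpha(\theta_{-X^2_{t-}}\eta^i_t,z)$. Given both environments and the path of $X^2$, the probability of $\{\tau>T\}$ is $e^{-H}$, where
\[
H=\sum_{\substack{\text{jumps }(t,z)\text{ of }X^2\\ t\le T}}\log\frac{\alpha^2}{\alpha^1\wedge\alpha^2}+\int_0^T\sum_z(\alpha^1-\alpha^2)_+\,dt .
\]
By ellipticity each logarithm is at most $|\alpha^1-\alpha^2|/(\kappa\lambda_z)$. Summing over all rings and all sites of $\cT_t$, we obtain
\[
\hE_{\eta,\xi}[H\ind_A]\le(1+\kappa^{-1})\tn\alpha\int_0^T|\cT_t|\psi(t)\,dt\le C(K)+C\delta^d\log T .
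\]
Jensen's inequality, conditionally on $A$, gives \eqref{e:cone}.

\emph{Step 2: $b(\ell)=o(\ell)$.} The process $X_t-\int_0^t\sum_zz\alpha(\zeta_s,z)\,ds$ is a martingale and is almost surely $o(t)$. By the ergodic theorem there is thus a configuration $\xi_0$ with $\bP_{\xi_0}(X_t/t\to v)=1$. Take $\delta$ with $C_1\delta^d\le1/4$, and choose $K$ so that Step 1 applies to $\xi=\xi_0$.

Let $\sigma$ be the minimum of $T$ and the first time that $X_t\notin\cT_t$. By \eqref{e:cone}, $\bP_\eta(\sigma=T)\ge cT^{-1/4}$ for every $\eta$, so $\bE_\eta\sigma\ge cT^{3/4}$. We can therefore fix $T$ so large that, for all $\eta$,
\[
\bE_\eta\sup_{t\le\sigma}|X_t-vt|\le K+\delta\,\bE_\eta\sigma+\bE J_T\le2\delta\,\bE_\eta\sigma .
\]
Start afresh at time $\sigma$ and repeat. The cycles that begin by time $\ell$ cover $[0,\ell]$ and have total length at most $\ell+T$. Summing over them gives $b(\ell)\le2\delta(\ell+T)$, and $\delta$ can be arbitrarily small.

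\emph{Step 3.} Given $\delta$, fix $\ell\ge1$ with $b(\ell)\le\delta\ell/4$. For $K\ge\ell$, apply Lemma~\ref{l:block} with $T=2^j\ell$ and $a=K/2+\delta T/4$, $j\ge0$. Uniformly in $\eta,\xi$,
\[
\hP_{\eta,\xi}(A^c)\le\sum_{j\ge0}\frac{C2^j\ell^2}{(K/2+\delta2^j\ell/4)^2},
\]
which is at most $1/2$ for large $K$. So \eqref{e:cone} holds for all $\eta,\xi$, and it remains to take $C_1\delta^d\le\varepsilon$.
\end{proof}

\begin{lemma}\label{l:couple}
We have
\[
p:=\inf_{\eta,\xi}\hP_{\eta,\xi}(\tau=\infty)>0,\qquad
\epsilon(s):=\sup_{\eta,\xi}\hP_{\eta,\xi}(s<\tau<\infty)\to0\quad(s\to\infty),
\]
and
\begin{equation}\label{e:int}
\sup_{\eta,\xi}\int_0^\infty|S_tf(\eta)-S_tf(\xi)|\,dt\le C\tn f .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta(T)=\sup_{t\le T}\sup_{\eta,\xi}|\bE_\eta X_t-\bE_\xi X_t|$. Restarting at $\tau$ and using Lemma~\ref{l:slow},
\[
\Delta(T)\le\bE J_T+(1-cT^{-1/10})\Delta(T).
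\]
Since $\bE_\nu X_T=vT$, it follows that $b(T)\le\Delta(T)\le CT^{3/5}$ for $T\ge1$.

Now let $\cT_t=\{x:|x-vt|\le K(1+t)^{9/10}\}$. Apply Lemma~\ref{l:block} with $\ell=\sqrt T$ and $a=KT^{9/10}/4$, and sum over dyadic $T$. For all large $K$ and all $s\ge0$,
\begin{equation}\label{e:tube}
\sup_\eta\bP_\eta(X_t\notin\cT_t\text{ for some }t\ge s)\le CK^{-2}(1+s)^{-3/10}.
\end{equation}
Fix such a $K$. By \eqref{e:tube}, \eqref{e:D} and \eqref{e:beta}, for $s\ge1$,
\[
\epsilon(s)\le Cs^{-3/10}+C\int_s^\infty t^{9d/10}\psi(t)\,dt\le Cs^{-1/20}.
\]
Lemma~\ref{l:slow} then gives $p\ge cs^{-1/40}-Cs^{-1/20}$, which is positive for large $s$.

Increase $K$ until the bound in \eqref{e:tube} at $s=0$ is at most $p/2$. Let $\sigma$ be the minimum of $\tau$ and the first time that $X_t^2\notin\cT_t$, so that $\hP_{\eta,\xi}(\sigma=\infty)\ge p/2$. Let $I(T)$ be the left side of \eqref{e:int} with the integral restricted to $[0,T]$. Restarting at $\sigma$ gives
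\[
I(T)\le\tn f\int_0^\infty|\cT_t|\psi(t)\,dt+(1-p/2)I(T).
\]
The integral is finite by \eqref{e:beta}, and \eqref{e:int} follows.
\end{proof}

By \eqref{e:int} the stationary measure is unique, so $\nu=\mu^\EP$. Proposition~\ref{p:lln} now follows from \eqref{e:tube}.

\subsection{The quenched central limit theorem}

By \eqref{e:int} and \eqref{e:rates}, the function $h=\int_0^\infty S_t\bigl(\sum_zz\alpha(\cdot,z)-v\bigr)\,dt$ is bounded. Let $\cF_t$ be generated by the environment and the rings up to time $t$. Under every $\bP_\eta$,
\[
M_t=X_t-vt+h(\zeta_t)-h(\zeta_0)
\]
is an $\cF_t$-martingale. Its increments $d_n=M_n-M_{n-1}$ satisfy
\begin{equation}\label{e:dn}
|d_n|\le|X_n-X_{n-1}|+C,\qquad\bE_\eta[|d_n|^2\mid\cF_{n-1}]\le C .
\end{equation}
This is the usual martingale approximation \cite{Go}. We make a second one, in a filtration that reveals the whole environment first. The orthogonality used below is an analogue of the one exploited for i.i.d.\ environments in \cite{RS}.

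\begin{proof}[Proof of Theorem~\ref{t:clt}]
Work under $\bP=\bP_{\mu^\EP}$. Let $U_j$ be the rings in $(j-1,j]$, shifted back to $(0,1]$. The map
\[
\Theta(\omega,U_1,U_2,\dots)=\bigl((\theta_{-X_1}\eta_{1+t})_{t\ge0},U_2,U_3,\dots\bigr)
\]
preserves $\bP$, and $d_{n+1}=d_n\circ\Theta$.

This map is ergodic. Indeed, for $\tn f<\infty$ the norm $\|S_tf-\mu^\EP(f)\|_{L^1(\mu^\EP)}$ is nonincreasing and, by \eqref{e:int}, integrable. It therefore tends to $0$, and by density it does so for all integrable $f$. If $F$ is bounded and invariant and $\bar F(\eta)=\bE_\eta F$, then $\bE[F\mid\cF_n]=\bar F(\zeta_n)$ and $\bar F=S_n\bar F$ almost everywhere. So $\bar F$, and with it $F$, is almost surely constant.

Let $\cG_j=\sigma(\omega,U_1,\dots,U_j)$ and
\[
d_{n,j}=\bE[d_n\mid\cG_j]-\bE[d_n\mid\cG_{j-1}],\qquad1\le j\le n .
\]
Conditioning on $\cG_j$ amounts to integrating out $U_{j+1},U_{j+2},\dots$. It therefore commutes with conditioning on any $\cF_m$, and $d_{n+1,j+1}=d_{n,j}\circ\Theta$. In particular $d_{n,j}$ is $\cF_n$-measurable and $\bE[d_{n,j}\mid\cF_{n-1}]=0$. Thus the $d_{n,j}$ are martingale differences in each index, and they are pairwise orthogonal.

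Put $c_m=\bE|d_{j+m,j}|^2$, which does not depend on $j$. Since $\sum_{j\le n}d_{n,j}=d_n-\bE[d_n\mid\omega]$, we have $\sum_{m<n}c_m\le\bE|d_1|^2$ for all $n$. Hence $Y_j=\sum_{n\ge j}d_{n,j}$ converges in $L^2$. The variables $Y_j=Y_1\circ\Theta^{j-1}$ are $\cG_j$-martingale differences, and
\[
\bE\Bigl|M_N-\bE[M_N\mid\omega]-\sum_{j\le N}Y_j\Bigr|^2=\sum_{j\le N}\ \sum_{m>N-j}c_m=o(N).
\]
Put $\Sigma=\bE[Y_1Y_1^{\mathsf T}]$. By the ergodic theorem, almost surely $N^{-1}\sum_{j\le N}\bE[Y_jY_j^{\mathsf T}\mid\cG_{j-1}]\to\Sigma$ and the conditional Lindeberg condition holds. As $\omega$ is $\cG_0$-measurable, the martingale central limit theorem \cite[Corollary 3.1]{HH} applies conditionally on almost every $\omega$. Since $M_N-X_N+vN$ is bounded, the convergence follows.

Suppose that $\langle e,\Sigma e\rangle=0$ for a unit vector $e$. By orthogonality all $\langle e,d_{n,j}\rangle$ vanish, so $\langle e,X_N+h(\zeta_N)\rangle$ is a function of $\omega$. The event that there is no ring before time $N$ has positive probability and is independent of $\omega$. This function is therefore bounded by $\|h\|_\infty$, and $|\langle e,X_N\rangle|\le2\|h\|_\infty$ almost surely for all $N$.

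On the other hand, let $\mu(\alpha(\cdot,z))>0$. For a large integer $\ell$ and all $\eta$,
\[
\bE_\eta\int_0^\ell\alpha(\eta_t,z)\,dt\ge\ell\,\mu(\alpha(\cdot,z))-\tn\alpha\int_0^\infty\psi(t)\,dt>0 .
\]
Hence $\bP_\eta(X_\ell=z)>0$ for all $\eta$, and $\bP(X_{n\ell}=nz)>0$ for all $n$. This forces $\langle e,z\rangle=0$, so $e$ is orthogonal to $V$.
\end{proof}

We need a one-sided version of this theorem that is uniform in the initial configuration. Let $\chi_n(w)=\sum_xP^\omega_{0,n}(0,x)e^{i\langle w,x\rangle}$.

\begin{lemma}\label{l:unif}
For every $w\in\bR^d$,
\[
\lim_{N\to\infty}\sup_\eta\bE_\eta\Bigl(|\chi_N(w/\sqrt N)|-e^{-\langle w,\Sigma w\rangle/2}\Bigr)_+=0 .
\]
\end{lemma}

\begin{proof}
The function $F(y)=(|y|-e^{-\langle w,\Sigma w\rangle/2})_+$ on $\mathbb C$ is convex, $1$-Lipschitz and rotation invariant. Put $a_{N,j}(\eta)=\bE_\eta F(\chi_{N-j}(w/\sqrt N))$. By Theorem~\ref{t:clt}, $\mu^\EP(a_{N,j})\to0$ for each fixed integer $j\ge0$.

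Fix an integer $s\ge1$. For $l=1,2$, let $\chi^l$ be the conditional expectation of $e^{i\langle w,X^l_{N-j}-X^l_s\rangle/\sqrt N}$ given both environments and the rings up to time $s$. By convexity and rotation invariance, $a_{N,j}(\eta)\le\hE_{\eta,\xi}F(\chi^1)$. Moreover, $\hE_{\eta,\xi}[\ind_{\tau>s}|\chi^1-\chi^2|]\le2\epsilon(s)$. Splitting according to whether $\tau>s$, and using the restart property at time $s$, we get
\[
a_{N,j}(\eta)\le S_sa_{N,j+s}(\xi)+2\epsilon(s)+(1-p)\|a_{N,j+s}\|_\infty .
\]
Integrate over $\xi$ with respect to $\mu^\EP$. The number $a^*=\sup_j\limsup_N\|a_{N,j}\|_\infty\le1$ then satisfies $a^*\le2\epsilon(s)+(1-p)a^*$. Letting $s\to\infty$ gives $a^*=0$.
\end{proof}

\subsection{Moments of the quenched transition probabilities}

We turn the qualitative Lemma~\ref{l:unif} into a nearly optimal power law by iterating over scales, in the manner of the compactness method in homogenization \cite{AL}.

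\begin{proof}[Proof of Theorem~\ref{t:heat}]
Let $G=V\cap\bZ^d$ and $m=\dim V$. If $m=0$ the walker does not move, so assume $m\ge1$. Put $B_R=\{x\in G:|x|\le R\}$, which has of order $R^m$ points for $R\ge1$. Constants may depend on $k$. For $g:G\to[0,\infty)$ define
\[
\cN_tg(x)=\sup_{\eta\in\Omega_0}\Bigl\|\sum_yP^\omega_{0,t}(x,y)g(y)\Bigr\|_{L^k(\bP_\eta)},\qquad
\|g\|_{(R)}=\sum_{x\in G}\max_{x+B_R}g .
\]
The sum to be estimated is $\sum_x\cN_t\ind_{\{0\}}(x)$.

The Markov property and the conditional Minkowski inequality give $\cN_{s+t}\le\cN_s\cN_t$. Each $\cN_t$ is monotone, positively homogeneous and countably subadditive, and commutes with translations. Any operator $\mathcal A$ with these four properties satisfies
\begin{equation}\label{e:atom}
\|\mathcal Ag\|_{(L)}\le|B_R|^{-1}\|\mathcal A\ind_{B_R}\|_{(L)}\,\|g\|_{(R)},
\end{equation}
because $g\le|B_R|^{-1}\sum_x(\max_{x+B_R}g)\ind_{x+B_R}$.

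\emph{Step 1: truncation.} For $t-s\le1$ we have
\[
P^\omega_{s,t}(x,x+z)\le q(z):=\sum_{n\ge0}\lambda^{*n}(z)/n!,
\]
and $\sum_z(1+|z|^2)q(z)<\infty$. Fix an integer $L\ge1$. For integers $n$, define $\widetilde\cN_n$ like $\cN_n$, but with the walker restricted to the event $A_n$ that $|X_j-X_{j-1}|\le L$ for all $j\le n$.

By \eqref{e:dn}, for a unit vector $e$ and a large constant $C$,
\[
e^{\langle e,d_j\rangle/L}\,\ind\{|X_j-X_{j-1}|\le L\}\le1+\langle e,d_j\rangle/L+C|d_j|^2/L^2 .
\]
Successive conditioning gives $\bE_\eta[e^{\langle e,M_n\rangle/L}\ind_{A_n}]\le C$ for $n\le L^2$. The $k$th moment of a quenched probability is at most its mean, so
\begin{equation}\label{e:tail}
\widetilde\cN_n\ind_{B_L}(x)\le Ce^{-c|x+vn|/L},\qquad n\le L^2 .
\end{equation}
By \eqref{e:atom}, these operators have norm at most some constant $C_2$ for $\|\cdot\|_{(L)}$.

The operator $Qg(x)=\sum_{z\in G,\,|z|>L}q(z)g(x+z)$ has norm at most $\delta_L/L^2$, where $\delta_L\to0$ as $L\to\infty$. Decomposing according to the increments larger than $L$ gives
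\[
\cN_n\le\widetilde\cN_n+\sum_{j\ge1}\ \sum_{n_0+\dots+n_j=n-j}\widetilde\cN_{n_0}Q\,\widetilde\cN_{n_1}\cdots Q\,\widetilde\cN_{n_j}.
\]
The inner sum has $\binom nj$ terms. For $n\le L^2$ the double sum thus has norm at most $C_2(e^{C_2\delta_L}-1)$, and
\begin{equation}\label{e:rough}
\|\cN_ng\|_{(L)}\le\|\widetilde\cN_ng\|_{(L)}+C\delta_L\|g\|_{(L)}\le C\|g\|_{(L)} .
\end{equation}

\emph{Step 2: one change of scale.} Fix an integer $K\ge2$ and let $L=KR$, with $R$ an integer. Esseen's inequality \cite{Es} bounds the probability that a random vector in $V$ lies in a ball of radius $R$ by $CR^m$ times the integral of the modulus of its characteristic function over $\{w\in V:|w|\le1/R\}$. Hence
\[
\sup_xP^\omega_{0,L^2}(0,x+B_R)\le CK^{-m}\int_{w\in V,\,|w|\le K}|\chi_{L^2}(w/L)|\,dw .
\]
Take $L^k$ norms and let $R\to\infty$. We use Minkowski's inequality, Lemma~\ref{l:unif}, bounded convergence, and the positivity of $\Sigma$ on $V$. For all large $R$ this gives $\sup_x\cN_{L^2}\ind_{B_R}(x)\le CK^{-m}$, with $C$ independent of $K$. Together with \eqref{e:tail},
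\[
\|\widetilde\cN_{L^2}\ind_{B_R}\|_{(L)}\le C\sum_{x\in G}\min\bigl(K^{-m},e^{-c|x+vL^2|/L}\bigr)\le C(\log K)^mR^m .
\]
Also $\delta_L\|\ind_{B_R}\|_{(L)}\le C\delta_LK^mR^m\le R^m$ for large $R$. By \eqref{e:rough} and \eqref{e:atom} there is an integer $R_0=R_0(K)$ such that
\begin{equation}\label{e:scale}
\|\cN_{(KR)^2}\,g\|_{(KR)}\le C_3(\log K)^m\|g\|_{(R)},\qquad R\ge R_0,
\end{equation}
where $C_3$ does not depend on $K$.

\emph{Step 3: iteration.} Choose $K$ with $C_3(\log K)^m\le K^\varepsilon$. Put $R_j=K^jR_0$ and $t_j=R_1^2+\dots+R_j^2$, with $t_0=0$. By \eqref{e:scale}, $\|\cN_{t_j}\ind_{\{0\}}\|_{(R_j)}\le CK^{j\varepsilon}$.

For $t_j\le t<t_{j+1}$ write $\cN_t\le\cN_{t-\lfloor t\rfloor}\,\cN_{\lfloor t\rfloor-t_j}\,\cN_{t_j}$. The first factor is dominated by the kernel $q$. The second is bounded for $\|\cdot\|_{(R_{j+1})}$ by \eqref{e:rough}. Finally, $\|g\|_{(R_{j+1})}\le CK^m\|g\|_{(R_j)}$. Therefore
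\[
\sum_x\cN_t\ind_{\{0\}}(x)\le CK^{j\varepsilon}\le C(1+t)^\varepsilon .\qedhere
\]
\end{proof}

\subsection{Transfer of the rate}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume $\tn f\le1$, and put $\delta=\varepsilon/7$ and $\phi_1=\phi^{1-\varepsilon}$. Let $\eta\in\Omega$ and $\xi\in\Omega_0$. Given both environments, $X_t^2$ has law $P^{\eta^2}_{0,t}(0,\cdot)$. H\"older's inequality, \eqref{e:D} and Theorem~\ref{t:heat} with $k=1/\delta$ give
\[
\hE_{\eta,\xi}D_t^f(X_t^2)\le\sum_x\|P^\omega_{0,t}(0,x)\|_{L^k(\bP_\xi)}\,\psi(t)^{1-\delta}\le g(t):=C(1+t)^\delta\psi(t)^{1-\delta}.
\]
In the same way $\hE_{\eta,\xi}\,r_t(X_t^2)\le\tn\alpha g(t)$. So the law of $\tau$ on $[0,\infty)$ has density at most $\tn\alpha g$. The identity
\[
\phi_1g=C\,(\phi\psi)^{1-7\delta}\,\bigl((1+t)^{1/2}\psi\bigr)^{6\delta}\,\bigl((1+t)^{-2}\bigr)^{\delta},
\]
together with H\"older's inequality and \eqref{e:beta}, shows that $\int\phi_1g<\infty$.

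Define
\[
a(t)=\sup_{\eta\in\Omega,\ \xi\in\Omega_0}|S_tf(\eta)-S_tf(\xi)|\le1 .
\]
Then $\|S_tf\|_\osc\le2a(t)$, and $a$ is nonincreasing because $\Omega_0$ is invariant. At time $\tau$ the second environment process is still in $\Omega_0$. Hence the restart property gives, for $t\ge s$,
\[
a(t)\le g(t)+(1-p)\,a(t-s)+\tn\alpha\int_s^tg(u)\,a(t-u)\,du .
\]
Let $\pi$ be the measure with an atom of mass $1-p$ at $s$ and density $\tn\alpha g$ on $(s,\infty)$. Fix $s$ so large that $\pi$ has total mass less than $1$. With $g_1=g+\ind_{[0,s)}$ we have $a\le g_1+\pi*a$ on $[0,\infty)$, and therefore $a\le\sum_{n\ge0}\pi^{*n}*g_1$. By submultiplicativity,
\begin{equation}\label{e:renew}
\int_0^\infty\phi_1a\,dt\le\int_0^\infty\phi_1g_1\,dt\ \sum_{n\ge0}\int\phi_1\,d\pi^{*n}.
\end{equation}

It remains to sum the series. For each $\beta>0$ we have $\phi_1(t)\le C_\beta e^{\beta t}$. Given $u_1,\dots,u_n$, apply this bound to the sum of those $u_i$ with $e^{\beta u_i}\le\phi_1(u_i)$, and use submultiplicativity for the others. This gives
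\[
\phi_1(u_1+\dots+u_n)\le C_\beta\prod_{i=1}^n\min\bigl(e^{\beta u_i},\phi_1(u_i)\bigr).
\]
Since $\int\phi_1\,d\pi<\infty$, dominated convergence shows that $\int\min(e^{\beta u},\phi_1(u))\,\pi(du)<1$ for small $\beta$. The series in \eqref{e:renew} is thus dominated by a convergent geometric series, and the theorem follows.
\end{proof}

\end{document}
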